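\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The weak containment problem for groupoids on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the full and reduced $L^p$-operator algebras of an \'etale groupoid agree completely isometrically for one $p\neq 2$, then they do so for all $p\in(1,\infty)$. This forces amenability if the groupoid is amenable at infinity, but it also happens for a minimal principal groupoid that is not amenable.
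\end{abstract}

\maketitle

\section{Weak containment beyond Hilbert space}

A discrete group is amenable precisely when its full and reduced $C^*$-algebras agree. This is Hulanicki's theorem \cite{Hul}, and the agreement of the two algebras is known as weak containment. The theorem is not special to Hilbert space: for every $1<p<\infty$, a group is amenable if and only if the canonical map between its full and reduced $L^p$-operator algebras is an isomorphism \cite{GT}.

For \'etale groupoids, the case $p=2$ has been studied in depth \cite{AD}. Willett \cite{Wil} found a non-amenable bundle of groups with weak containment, and Alekseev and Finn-Sell \cite{AF} found a principal example. In the other direction, weak containment implies amenability for actions of exact groups \cite{Mat,BEW} and for groupoids that are strongly amenable at infinity \cite{Kra}. For general $p$, Gardella and Lupini \cite[Theorem 6.19]{GL} proved that the full and reduced algebras of an amenable groupoid coincide. As far as we know, the converse has remained open for $p\neq2$, as has the question whether the coincidence depends on $p$. The Hilbert space proofs do not carry over, because they rely on the uniqueness of $C^*$-norms and on Arveson's extension theorem.

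This note answers both questions. We prove that completely isometric coincidence of the two algebras is \emph{independent of $p\neq 2$}, and that it implies weak containment in the usual sense (Theorem \ref{thm:exponent}). For groupoids that are amenable at infinity, we show that mere bijectivity of the canonical map for a single $p$ implies amenability (Theorem \ref{thm:amenable}). Without that assumption the converse is false for every $p$, even for a \emph{minimal principal} groupoid (Theorem \ref{thm:example}).

Background on groupoids and their amenability can be found in \cite{ADR,Ren80}, and on their $L^p$-operator algebras in \cite{GL,BKM1}.

\subsection{Preliminaries}
In what follows, $G$ is a second countable, locally compact, Hausdorff \'etale groupoid with unit space $X$. All exponents lie in $(1,\infty)$, and $p'$ is conjugate to $p$. An $L^p$-space is a complex space $L^p(\Omega,\mu)$ over a standard $\sigma$-finite measure space. We fix functions $0\leqslant e_k\leqslant 1$ in $C_c(X)$ that are eventually equal to $1$ on each compact set. We call $a\in C_c(G)$ \emph{elementary} if its support lies in an open bisection. Such functions span $C_c(G)$ and are closed under convolution.

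\begin{Def}
A \emph{representation} of $G$ on an $L^p$-space $E$ is a non-degenerate homomorphism $\pi\colon C_c(G)\to B(E)$ such that $\norm{\pi(a)}\leqslant\norm{a}_\infty$ for all elementary $a$. For $a\in M_n(C_c(G))$ we write $\pi(a)$ for the resulting operator on the $\ell^p$-sum of $n$ copies of $E$. The \emph{regular representation} $\lambda=\lambda_p$ is given by left convolution on $\ell^p(G)$. The algebras $F^p(G)$ and $F^p_r(G)$ are the completions of $C_c(G)$ in the norms $\sup_\pi\norm{\pi(a)}$ and $\norm{\lambda(a)}$.
\end{Def}

By \cite[Theorem 5.13]{BKM1} these are the algebras of \cite{GL}. For $p=2$ representations are $*$-preserving, and one obtains $C^*(G)$ and $C^*_r(G)$.

\begin{Def}
$G$ has \emph{$L^p$-weak containment} if $\norm{\pi(a)}\leqslant\norm{\lambda_p(a)}$ for every representation $\pi$ on an $L^p$-space, every $n$ and every $a\in M_n(C_c(G))$.
\end{Def}

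In other words, $F^p(G)\to F^p_r(G)$ is a $p$-completely isometric isomorphism. For $p=2$ this is ordinary weak containment. Automatic complete contractivity of representations is discussed in \cite{GL}; we do not use it, and keep the matrices in the definition. Put $\check a(\gamma)=a(\gamma^{-1})$. Passing from $\pi$ to $a\mapsto\pi(\check a)^t$ exchanges representations on $L^p$ and on $L^{p'}$, and it exchanges $\lambda_p$ and $\lambda_{p'}$. Hence $L^p$- and $L^{p'}$-weak containment are equivalent.

If $a$ is supported in an open bisection $U$, define $a_s\in C_c(X)$ by $a_s(s(\gamma))=a(\gamma)$ for $\gamma\in U$, and by zero off $s(U)$. Choose $u\in C_c(U)$ with $0\leqslant u\leqslant1$ and $u=1$ on the support of $a$. Then $a=u*a_s$ and $a_s=\check u*a$. So any homomorphism $\pi$ into the operators on a Banach space that is contractive on elementary functions satisfies
\begin{equation}\label{eq:source}
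\norm{\pi(a)f}=\norm{\pi(a_s)f}.
\end{equation}

Two functions are \emph{disjoint} if their product vanishes almost everywhere. By Clarkson's inequality (see \cite{Lam}), the quantity
\[
\Delta(f,g)=2\norm f^p+2\norm g^p-\norm{f+g}^p-\norm{f-g}^p
\]
is non-negative for $p<2$ and non-positive for $p>2$. In both cases it vanishes exactly when $f$ and $g$ are disjoint.

\begin{Def}
A representation $\pi$ on $L^p(\Omega)$ is \emph{spatial} if $C_c(X)$ acts by multiplication through a $*$-homomorphism $\rho\colon C_0(X)\to L^\infty(\Omega)$, and $\pi(a)$ preserves disjointness for every elementary $a$.
\end{Def}

For $p\neq2$ all representations are spatial \cite{BKM1}. Indeed, a non-degenerate contractive representation of $C_0(X)$ is then given by multiplication operators \cite[Section 2]{BKM1}, and \eqref{eq:source} gives $\Delta(\pi(a)f,\pi(a)g)=\Delta(\rho(a_s)f,\rho(a_s)g)=0$ for disjoint $f,g$.

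Finally, the \emph{Mazur map} $M=M_{p,q}$ is $z\mapsto z|z|^{p/q-1}$, applied pointwise. It is multiplicative, it is additive on disjoint functions, and it is a bijection $L^p\to L^q$ with inverse $M_{q,p}$ and $\norm{Mf}_q^q=\norm f_p^p$. It is uniformly continuous on bounded sets, for every measure space \cite[Theorem 9.1]{BL}.

\section{Changing the exponent}

We will show that for $p\neq2$, weak containment becomes genuine containment after passing to an ultrapower. The Mazur map then moves this containment to any other exponent.

Given an ultrafilter, let $\E_p$ be the corresponding ultrapower of $\ell^p(G\times\N)$. It is uniformly convex and pairs bilinearly with $\E_{p'}$. We write $\lambda$ also for the infinite multiple of the regular representation on $\ell^p(G\times\N)$, and $\Lambda=\Lambda_p$ for its ultrapower. Then $\norm{\Lambda(a)}=\norm{\lambda(a)}$ for all $a\in M_n(C_c(G))$.

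Two vectors of $\E_p$ are \emph{disjoint} if they have disjoint representatives. The Mazur map induces a homeomorphism $M\colon\E_p\to\E_q$ which is additive on disjoint vectors. For elementary $a$ it satisfies
\begin{equation}\label{eq:mazur}
M\Lambda_p(a)=\Lambda_q(Ma)M,
\end{equation}
because the sum defining convolution by $a$ has at most one non-zero term.

\begin{Def}
A representation $\pi$ on an $L^p$-space $E$ is \emph{ultraregular} if, for some ultrafilter, there is a linear isometry $\iota\colon E\to\E_p$ with $\iota\pi(a)=\Lambda(a)\iota$ for all $a\in C_c(G)$.
\end{Def}

An ultraregular representation satisfies $\norm{\pi(a)}\leqslant\norm{\lambda(a)}$ for all $a\in M_n(C_c(G))$. The first part of the next lemma is the familiar correspondence between spatial representations for different exponents; see \cite{BFGM} for groups and \cite{BKM1} for groupoids.

\begin{Lemma}\label{lem:transport}
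Let $\pi$ be a spatial representation on $L^p(\Omega)$ and let $M=M_{p,q}$.
\begin{enumerate}
\item There is a unique spatial representation $\pi^{[q]}$ on $L^q(\Omega)$ such that $\pi^{[q]}(Ma)=M\pi(a)M^{-1}$ for elementary $a$. Moreover, $(\pi^{[q]})^{[p]}=\pi$.
\item If $p\neq2$ and $\pi$ is ultraregular, then $\pi^{[q]}$ is ultraregular.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $T$ be a bounded, linear, disjointness preserving map from $L^p(\Omega)$ to itself or to $\E_p$. For disjoint sets $A_j$ of finite measure, $MTM^{-1}$ sends $\sum c_j1_{A_j}$ to $\sum c_jM(T1_{A_j})$. So $MTM^{-1}$ is linear on simple functions, and by continuity it is linear. Its norm is $\norm T^{p/q}$.

(i) For elementary $a$, the operator $\sigma(Ma)=M\pi(a)M^{-1}$ is therefore linear, preserves disjointness and has norm at most $\norm{Ma}_\infty$. The map $\sigma$ is multiplicative, because $M(a*b)=Ma*Mb$ for elementary $a,b$. On $C_c(X)$ it agrees with $\rho$, since $\rho$ commutes with continuous functional calculus. The formula $\sigma(b)=\sigma(u)\rho(b_s)$, with $u$ as above, now shows that $\sigma$ is linear on $C_c(U)$ for each open bisection $U$.

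Suppose that $\sum_j b_j=0$ with each $b_j$ elementary. Choose finitely many elementary $\varphi_k$ whose sum is $1$ on the supports of the $b_j$. Using pointwise products,
\[
\sum_j\sigma(b_j)=\sum_k\sum_j\sigma(\varphi_kb_j)=\sum_k\sigma\Big(\varphi_k\sum_jb_j\Big)=0.
\]
Thus $\sigma$ extends to a homomorphism on $C_c(G)$, which is non-degenerate because $\rho$ is. The remaining assertions are clear from the formula.

(ii) We claim that $x,y\in\E_p$ are disjoint if $\Delta(x,y)=0$. By homogeneity and compactness, for each $\varepsilon>0$ there is $C$ such that
\[
\min(|t|,|t'|)^p\leqslant\varepsilon(|t|^p+|t'|^p)+C|\Delta(t,t')|\qquad(t,t'\in\C).
\]
As $\Delta$ has constant sign, summing shows that representatives of $x$ and $y$ satisfy $\norm{\min(|x_\alpha|,|y_\alpha|)}\to0$ along the ultrafilter. Restricting $x_\alpha$ to $\{|x_\alpha|>|y_\alpha|\}$ and $y_\alpha$ to the complement gives disjoint representatives, proving the claim.

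It follows that an intertwining linear isometry $\iota\colon L^p(\Omega)\to\E_p$ preserves disjointness. Hence $M\iota M^{-1}$ is a linear isometry, and by \eqref{eq:mazur} it intertwines $\pi^{[q]}$ with $\Lambda_q$.
\end{proof}

Representations on Hilbert space need not be spatial, but the Gaussian construction repairs this. For a quasi-invariant measure $\mu$ on $X$, let $D\colon G\to(0,\infty)$ be the Radon--Nikodym cocycle. We normalise it so that for every Borel bisection $B$ and Borel $\varphi\geqslant0$,
\begin{equation}\label{eq:RN}
\int_{r(B)}\varphi(s(\gamma_x))D(\gamma_x)\,d\mu(x)=\int_{s(B)}\varphi\,d\mu,
\end{equation}
where $\gamma_x$ denotes the element of $B$ with range $x$.

\begin{Lemma}\label{lem:gauss}
Every representation $\sigma$ of $G$ on a separable Hilbert space is unitarily equivalent to a subrepresentation of a spatial representation on an $L^2$-space.
\end{Lemma}
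\begin{proof}
We may replace $\sigma$ by its infinite multiple. By Renault's disintegration theorem \cite{Ren87}, it then acts on $L^2(X,\mu;\ell^2)$ by
\[
(\sigma(a)\xi)(x)=\sum_{r(\gamma)=x}a(\gamma)D(\gamma)^{1/2}L_\gamma\xi(s(\gamma)).
\]
Here $\mu$ is quasi-invariant and $L$ is a Borel homomorphism into $U(\ell^2)$, defined over an invariant conull set. Let $Z=\C^\N$ carry the standard complex Gaussian measure. The group $U(\ell^2)$ has a strongly continuous representation $V$ on $L^2(Z)$ by Koopman operators of measure preserving transformations. The closed span of the coordinate functions is a copy of the identity representation. Replacing $L$ by $V\circ L$ in the formula gives a spatial representation on $L^2(X\times Z)$ that contains $\sigma$.
\end{proof}

We also need a standard duality argument, of the kind used in Pisier's factorisation theorem \cite{Pis}.

\begin{Lemma}\label{lem:bipolar}
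Let $\omega$ be a linear functional on $M_n(C_c(G))$ with $|\omega(a)|\leqslant\norm{\lambda_p(a)}$. Then $\omega$ is a pointwise limit of a net of functionals $a\mapsto\sum_{i,j}\ip{\lambda(a_{ij})g_j,h_i}$, where $g_j\in\ell^p(G\times\N)$ and $h_i\in\ell^{p'}(G\times\N)$ satisfy $\sum\norm{g_j}^p\leqslant1$ and $\sum\norm{h_i}^{p'}\leqslant1$.
\end{Lemma}
\begin{proof}
These functionals form an absolutely convex set. Indeed, after identifying $\N\sqcup\N$ with $\N$, a convex combination of those given by $(g,h)$ and $(\tilde g,\tilde h)$ is given by $t^{1/p}g\oplus(1-t)^{1/p}\tilde g$ and $t^{1/p'}h\oplus(1-t)^{1/p'}\tilde h$. The supremum of their moduli at $a$ is $\norm{\lambda(a)}$, so the bipolar theorem applies.
\end{proof}

Duality alone only reproduces matrix coefficients. The main point is that for $p<2$, Clarkson's inequality forces the reproducing vectors to depend linearly on the original ones.

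\begin{Prop}\label{prop:embed}
Let $p<2$ and suppose that $G$ has $L^p$-weak containment. Then every representation $\pi$ on an $L^p$-space $E$ is ultraregular.
\end{Prop}
\begin{proof}
Let $S$ be the unit sphere of $E$, and for $f\in S$ let $f^*$ be the functional of norm one with $\ip{f,f^*}=1$. Given $f_1,\dots,f_n\in S$, weak containment allows us to apply Lemma \ref{lem:bipolar} to
\[
\omega(a)=\frac1n\sum_{i,j}\ip{\pi(a_{ij})f_j,f_i^*}.
\]
After rescaling we obtain nets $g_j$, $h_i$ with $\sum\norm{g_j}^p\leqslant n$ and $\sum\norm{h_i}^{p'}\leqslant n$, such that $\ip{\lambda(a)g_j,h_i}\to\ip{\pi(a)f_j,f_i^*}$ for all $i,j$ and $a\in C_c(G)$. Taking $a=e_k$ gives $\liminf\norm{g_j}\norm{h_j}\geqslant1$ for each $j$. On the other hand,
\[
\sum_j\norm{g_j}\norm{h_j}\leqslant\sum_j\Big(\frac{\norm{g_j}^p}p+\frac{\norm{h_j}^{p'}}{p'}\Big)\leqslant n.
\]
By the equality case of Young's inequality, $\norm{g_j}\to1$ and $\norm{h_j}\to1$.

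Now take an ultralimit over the directed set of triples consisting of a finite subset of $S$, a finite subset of $C_c(G)$ and a tolerance. This yields unit vectors $g(f)\in\E_p$ and $h(f)\in\E_{p'}$, for all $f\in S$, such that
\begin{equation}\label{eq:coeff}
\ip{\Lambda(a)g(f),h(v)}=\ip{\pi(a)f,v^*}\qquad(f,v\in S,\ a\in C_c(G)).
\end{equation}
In particular $\norm{\Lambda(e_k)g(f)}\to1$. Since $t^p+(1-t)^p\leqslant1$ on $[0,1]$, we have $\norm{\Lambda(e_k)z}^p+\norm{z-\Lambda(e_k)z}^p\leqslant\norm z^p$ for every $z$. Thus $\Lambda(e_k)g(f)\to g(f)$, and \eqref{eq:coeff} also holds for $a$ in the unitisation of $C_c(G)$.

Put $\iota(0)=0$ and $\iota(f)=\norm f\,g(f/\norm f)$ for $f\neq0$. Say that $z\in\E_p$ \emph{represents} $f\in E$ if $\ip{z,h(v)}=\ip{f,v^*}$ for all $v\in S$. The pairs $(z,f)$ with this property form a closed linear subspace, and each of them satisfies $\norm z\geqslant\norm f$. By \eqref{eq:coeff}, $\Lambda(a)\iota(f)$ represents $\pi(a)f$ for all $a$ in the unitisation. Strict convexity of $\E_p$ gives:
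\begin{equation}\label{eq:unique}
\iota(f)\text{ is the only vector of norm }\norm f\text{ that represents }f.
\end{equation}

We show that $\iota$ is linear. Homogeneity follows from \eqref{eq:unique}. If $f_1,f_2$ are disjoint, then
\[
\norm{\iota(f_1)\pm\iota(f_2)}^p\geqslant\norm{f_1\pm f_2}^p=\norm{\iota(f_1)}^p+\norm{\iota(f_2)}^p.
\]
As $p<2$, we have $\Delta(\iota(f_1),\iota(f_2))\geqslant0$, so both inequalities are equalities. By \eqref{eq:unique}, $\iota(f_1+f_2)=\iota(f_1)+\iota(f_2)$. Hence $\iota$ is a linear isometry on simple functions. If simple functions $f_k$ converge to $f$, then $\iota(f_k)$ converges to a vector of norm $\norm f$ representing $f$, that is, to $\iota(f)$. So $\iota$ is a linear isometry on $E$.

It remains to check that $\iota$ intertwines. For real $\varphi\in C_c(X)$ and $t\in\mathbb R$, the element $e^{it\varphi}$ of the unitisation acts isometrically under both $\pi$ and $\Lambda$. By \eqref{eq:unique}, $\Lambda(e^{it\varphi})\iota=\iota\pi(e^{it\varphi})$. Differentiating at $t=0$ shows that $\iota$ intertwines the actions of $C_c(X)$. For elementary $a$, \eqref{eq:source} now gives
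\[
\norm{\Lambda(a)\iota(f)}=\norm{\Lambda(a_s)\iota(f)}=\norm{\pi(a_s)f}=\norm{\pi(a)f}.
\]
A last application of \eqref{eq:unique} yields $\Lambda(a)\iota(f)=\iota(\pi(a)f)$.
\end{proof}

Putting these facts together, we obtain our first result.

\begin{Thm}\label{thm:exponent}
The following are equivalent:
\begin{enumerate}
\item $G$ has $L^p$-weak containment for some $p\neq2$;
\item for every $q\in(1,\infty)$, every spatial representation on an $L^q$-space is ultraregular;
\item $G$ has $L^q$-weak containment for every $q\in(1,\infty)$.
\end{enumerate}
In particular, they imply that $C^*(G)=C^*_r(G)$.
\end{Thm}
\begin{proof}
Assume (i). By duality we may take $p<2$. If $\sigma$ is a spatial representation on an $L^q$-space, then $\sigma^{[p]}$ is ultraregular by Proposition \ref{prop:embed}. By Lemma \ref{lem:transport}, so is $\sigma=(\sigma^{[p]})^{[q]}$. This proves (ii). Next, (ii) implies (iii): for $q\neq2$ every representation is spatial, and for $q=2$ we use Lemma \ref{lem:gauss}. Clearly (iii) implies (i).
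\end{proof}

\section{Recovering amenability}

To deduce amenability we need only one representation for each quasi-invariant probability measure $\mu$ on $X$. This is the \emph{Koopman representation} on $L^p(X,\mu)$,
\[
(\kappa_p(a)f)(x)=\sum_{r(\gamma)=x}a(\gamma)D(\gamma)^{1/p}f(s(\gamma)).
\]
It is spatial, and $\kappa_p^{[q]}=\kappa_q$. For these representations we can do without both the matrices and the isometry.

\begin{Prop}\label{prop:koopman}
Suppose that $\norm{\kappa_p(a)}\leqslant C\norm{\lambda_p(a)}$ for some constant $C$ and all $a\in C_c(G)$. Then $\kappa=\kappa_p$ is ultraregular.
\end{Prop}
\begin{proof}
Apply Lemma \ref{lem:bipolar}, with $n=1$, to $a\mapsto C^{-1}\int\kappa(a)1\,d\mu$ and take an ultralimit. We obtain $h\in\E_{p'}$ such that the closed convex set
\[
K=\Big\{z\in\E_p:\ip{\Lambda(a)z,h}=\int\kappa(a)1\,d\mu\text{ for all }a\in C_c(G)\Big\}
\]
is non-empty.

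We first extend $\Lambda$ to Borel functions, as in \cite{BKM1}. Each $z=(z_\alpha)\in\E_p$ defines a finite measure $m_z$ on $X$ by
\[
\int\varphi\,dm_z=\lim_\alpha\sum_{\gamma,j}\varphi(r(\gamma))|z_\alpha(\gamma,j)|^p\qquad(\varphi\in C_c(X)).
\]
By \eqref{eq:source}, $\norm{\Lambda(a)z}^p=\int|a_s|^p\,dm_z$ for elementary $a$. Let $a$ be a bounded Borel function supported in a compact subset of an open bisection $U$. For any finite measure on $U$, it is the almost everywhere limit of a bounded sequence $a_k\in C_c(U)$. So we can define $\Lambda(a)z=\lim\Lambda(a_k)z$, choosing the sequence such that $(a_k)_s\to a_s$ almost everywhere for $m_z$.

By dominated convergence, the norm formula and the identity defining $K$ remain true for such $a$. Multiplicativity of $\Lambda$ follows by taking limits in one factor at a time. Likewise, the identity $\norm{z-\Lambda(\varphi)z}^p=\norm z^p+\int(|1-\varphi|^p-1)\,dm_z$ for $\varphi\in C_c(X)$ gives
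\begin{equation}\label{eq:proj}
\norm z^p=\norm{\Lambda(1_A)z}^p+\norm{z-\Lambda(1_A)z}^p
\end{equation}
for relatively compact Borel sets $A\subset X$.

From now on let $z$ be the unique element of $K$ of minimal norm. Since $\mu(A)=\ip{\Lambda(1_A)z,h}$, we have $\mu\ll m_z$. Conversely, if $\mu(A)=0$, then $z-\Lambda(1_A)z\in K$, so $m_z(A)=0$ by \eqref{eq:proj} and minimality. Hence $m_z=w\mu$ for a Borel function $w\colon X\to(0,\infty)$.

Call a Borel set $B\subset G$ \emph{small} if it lies in a compact subset of an open bisection and $D^{\pm1}$ are bounded on it. Countably many small sets cover $G$. For small $B$ put $b=D^{-1/p}1_B$, so that $\kappa(b)1=1_{r(B)}$. Then
\[
z'=z-\Lambda(1_{r(B)})z+\Lambda(b)z
\]
belongs to $K$. By \eqref{eq:proj} and \eqref{eq:RN},
\[
0\leqslant\norm{z'}^p-\norm z^p=\int_{r(B)}\big(w(s(\gamma_x))-w(x)\big)\,d\mu(x).
\]
Thus $w(s(\gamma))\geqslant w(r(\gamma))$ for almost every $\gamma$, and passing to inverses gives equality. So $\norm{z'}=\norm z$, and uniqueness forces $z'=z$, that is,
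\begin{equation}\label{eq:invariant}
\Lambda(b)z=\Lambda(1_{r(B)})z.
\end{equation}

For $f$ such that $fw^{-1/p}$ is bounded and compactly supported, put $\iota(f)=\Lambda(fw^{-1/p})z$. This extends to a linear isometry $L^p(X,\mu)\to\E_p$. Let $a$ be a bounded Borel function supported in a small set $B$, and let $\varphi=(\kappa(a)f)w^{-1/p}$. Invariance of $w$ gives $a*(fw^{-1/p})=\varphi*b$ almost everywhere. Using \eqref{eq:invariant}, we get
\[
\Lambda(a)\iota(f)=\Lambda(\varphi)\Lambda(b)z=\Lambda(\varphi)z=\iota(\kappa(a)f).
\]
Every elementary function is a bounded pointwise limit of such $a$, so $\iota$ intertwines $\kappa$ and $\Lambda$.
\end{proof}

Recall from \cite{AD} that $G$ is \emph{amenable at infinity} if it acts amenably on a locally compact space $Y$ whose anchor map $t\colon Y\to X$ is a proper surjection. Since amenability is witnessed by a sequence of functions, $Y$ can be replaced by a second countable quotient. Once we have reached $p=2$, the following proof uses the extension argument of \cite{Mat,BEW,Kra}.

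\begin{Thm}\label{thm:amenable}
Let $G$ be amenable at infinity. The following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item $G$ has $L^p$-weak containment for every $p\in(1,\infty)$;
\item the map $F^p(G)\to F^p_r(G)$ is bijective for some $p\in(1,\infty)$.
\end{enumerate}
\end{Thm}
\begin{proof}
That (i) implies (ii) is \cite[Theorem 6.19]{GL}, applied to the products of $G$ with finite pair groupoids. Clearly (ii) implies (iii).

Assume (iii) and fix a quasi-invariant probability measure $\mu$. By the open mapping theorem and Proposition \ref{prop:koopman}, $\kappa_p$ is ultraregular. So is $\kappa_2$, by Lemma \ref{lem:transport} if $p\neq2$. Hence $\kappa_2$ extends to $C^*_r(G)$.

As $t$ is proper and onto, $C^*_r(G)$ embeds in $C^*_r(G\ltimes Y)$. Arveson's theorem extends $\kappa_2$ to a completely positive contraction $\Phi\colon C^*_r(G\ltimes Y)\to B(L^2(X,\mu))$, and $C^*_r(G)$ lies in its multiplicative domain. Therefore $\Phi(C_0(Y))$ commutes with $C_0(X)$, and so it is contained in $L^\infty(X,\mu)$. The restriction of $\Phi$ to $C_0(Y)$ is positive and $C_0(X)$-linear, and it fixes $C_0(X)$. It thus has the form $\Phi(\varphi)(x)=\int\varphi\,d\nu_x$ for a Borel family of probability measures $\nu_x$ on $t^{-1}(x)$. For elementary $u$ we have $\Phi(u\varphi u^*)=\kappa_2(u)\Phi(\varphi)\kappa_2(u)^*$. This says that $\beta\nu_{s(\beta)}=\nu_{r(\beta)}$ for almost every $\beta\in G$.

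Amenability of the action on $Y$ provides Borel functions $m_n(\gamma,y)\geqslant0$, defined for $r(\gamma)=t(y)$, such that
\[
\sum_\gamma m_n(\gamma,y)=1,\qquad\sum_\gamma\big|m_n(\beta^{-1}\gamma,\beta^{-1}y)-m_n(\gamma,y)\big|\to0
\]
whenever $r(\beta)=t(y)$. Put $\bar m_n(\gamma)=\int m_n(\gamma,y)\,d\nu_{r(\gamma)}(y)$. These functions sum to $1$ on each range fibre. By equivariance of $\nu$ and dominated convergence,
\[
\sum_{r(\gamma)=r(\beta)}|\bar m_n(\beta^{-1}\gamma)-\bar m_n(\gamma)|\to0
\]
for almost every $\beta$. So $(G,\mu)$ is amenable. As $\mu$ was arbitrary, $G$ is measurewise amenable, which for \'etale groupoids is equivalent to amenability \cite[Theorem 3.3.7]{ADR}.
\end{proof}

The theorem applies in particular to every action of a countable exact group on a second countable locally compact space.

\section{Constructing a minimal example}

Let $\F$ be the free group on two generators. Willett's strategy \cite{Wil} rests on property FD of Lubotzky and Shalom \cite{LS}: the norm of $C^*(\F)$ is already determined by the finite quotients of $\F$. One then builds a groupoid whose regular representation sees all these quotients. We begin by proving a version of property FD for $L^p$-spaces.

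The first step is a twisted Maharam extension, a device used for isometric actions on $L^p$ in \cite{MS}.

\begin{Lemma}\label{lem:maharam}
Let $p\neq2$ and let $\pi$ be a representation of $\F$ by isometries of $L^p(\Omega,\mu)$. There is a measure preserving action of $\F$ on a $\sigma$-finite space $(Y,m)$ whose Koopman representation $\tau$ on $L^p(Y,m)$ satisfies $\norm{\pi(a)}\leqslant\norm{\tau(a)}$ for all $n$ and $a\in M_n(\C[\F])$.
\end{Lemma}
\begin{proof}
By the Banach--Lamperti theorem \cite{Lam}, $(\pi(g)\xi)(\omega)=w_g(\omega)\xi(g^{-1}\omega)$ for a non-singular action of $\F$ and a $\C^\times$-valued cocycle $w$. Let $A_L=\{1\leqslant|z|\leqslant L\}$, and let $\eta$ be the Haar measure of $\C^\times$ with $\eta(A_L)=\log L$. Put
\[
Y=\Omega\times\C^\times,\qquad dm=|z|^{-p}\,d\mu\,d\eta,\qquad g^{-1}(\omega,z)=(g^{-1}\omega,w_g(\omega)z).
\]
The measure $m$ is invariant because each $\pi(g)$ is an isometry. The formula $(J_L\xi)(\omega,z)=(\log L)^{-1/p}z\,\xi(\omega)1_{A_L}(z)$ defines a linear isometry $L^p(\Omega)\to L^p(Y)$, and
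\[
\norm{\tau(g)J_L\xi-J_L\pi(g)\xi}^p=\int|\pi(g)\xi|^p\,\frac{\eta(w_g^{-1}A_L\mathbin\triangle A_L)}{\log L}\,d\mu.
\]
This tends to $0$ as $L\to\infty$ by dominated convergence, and the inequality follows.
\end{proof}

Let $N_k$ be the intersection of all subgroups of $\F$ of index at most $k+1$, and put $Q_k=\F/N_k$. The $N_k$ are decreasing normal subgroups of finite index with trivial intersection, and every subgroup of finite index contains one of them. For a finite $\F$-set $Z$, write $\tau_Z$ for the permutation representation on $\ell^p(Z)$. If $N_k$ acts trivially on $Z$, then $\tau_Z$ embeds isometrically in a multiple of $\tau_{Q_k}$. In particular, $\norm{\tau_{Q_k}(a)}$ increases with $k$.

The next proof adapts to infinite measures Bowen's argument for the density of periodic measures over free groups \cite{Bow}; see also \cite{Kec}.

\begin{Prop}\label{prop:FD}
Let $p\neq2$ and let $\pi$ be a representation of $\F$ by isometries of an $L^p$-space. Then $\norm{\pi(a)}\leqslant\sup_k\norm{\tau_{Q_k}(a)}$ for all $n$ and $a\in M_n(\C[\F])$.
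\end{Prop}
\begin{proof}
By Lemma \ref{lem:maharam} we may assume that $\pi$ comes from a measure preserving action on $(Y,m)$. Write $a=\sum_{g\in B}a_gg$, where $a_g\in M_n(\C)$ and $B$ is a ball around the identity $e$. Let $\xi\colon Y\to\ell^p_n$ be a non-zero simple function with support of finite measure. It suffices to approximate $\norm{\pi(a)\xi}/\norm\xi$ by the corresponding ratio on a finite $\F$-set.

The \emph{pattern} of $y\in Y$ is the map $P_y\colon B\to\ell^p_n$ given by $P_y(g)=\xi(g^{-1}y)$. There are finitely many patterns. For patterns $P,P'$ and a free generator $s$, put
\[
v(P)=m\{y:P_y=P\},\qquad c_s(P,P')=m\{y:P_y=P,\ P_{s^{-1}y}=P'\}.
\]
We only consider these numbers for $P\neq0$ and $(P,P')\neq(0,0)$ respectively, where they are finite. Invariance of $m$ gives
\begin{equation}\label{eq:balance}
\sum_{P'}c_s(P,P')=v(P)=\sum_{P'}c_s(P',P)\qquad(P\neq0),
\end{equation}
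and we have
\begin{equation}\label{eq:norms}
\norm\xi^p=\sum_{P\neq0}v(P)\norm{P(e)}^p,\qquad\norm{\pi(a)\xi}^p=\sum_{P\neq0}v(P)\Big\lVert\sum_{g\in B}a_gP(g)\Big\rVert^p.
\end{equation}
The system \eqref{eq:balance} is homogeneous with integer coefficients. So $(v,c)$ can be approximated by non-negative rational solutions with the same zero entries. After clearing denominators we may assume that $(v,c)$ is integral, while the ratio of the two sums in \eqref{eq:norms} has changed arbitrarily little.

Form a finite set $Z$ with $v(P)$ points labelled $P$ for each $P\neq0$, and a large number of points labelled $0$. Summing \eqref{eq:balance} gives $\sum_{P\neq0}c_s(P,0)=\sum_{P\neq0}c_s(0,P)$. We can therefore choose $c_s(0,0)\geqslant0$ so that all row and column sums of $c_s$ equal the numbers of points with the respective labels. Let $s$ act by a permutation of $Z$ for which exactly $c_s(P,P')$ points $z$ have label $P$ while $s^{-1}z$ has label $P'$. As $\F$ is free, this defines an action.

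Denote the label of $z$ by $P_z$. If $c_s(P,P')>0$, then $P'(g)=P(sg)$ whenever $g,sg\in B$. Hence $P_{u^{-1}z}(g)=P_z(ug)$ whenever $u$ is a generator or its inverse and $g,ug\in B$. Induction on the length of $g$ gives $P_z(g)=P_{g^{-1}z}(e)$ for all $g\in B$. For the function $\zeta(z)=P_z(e)$, the numbers $\norm\zeta^p$ and $\norm{\tau_Z(a)\zeta}^p$ are therefore the two sums in \eqref{eq:norms}.
\end{proof}

We now build the groupoid. As in \cite{AF}, isotropy is removed by letting $\F$ act on its finite quotients. To obtain minimality we interleave these actions in the manner of Dadarlat's inductive limits \cite{Dad}; a related minimal non-amenable groupoid was constructed by Elek \cite{Ele}. Put
\[
X_k=\prod_{j\geqslant k}\big(Q_j\times\{0,1\}\big),\qquad W_k=\prod_{1\leqslant j<k}\big(Q_j\times\{0,1\}\big),
\]
so that $X=X_1=W_k\times X_k$ is a Cantor set. For $x=(c_j,\varepsilon_j)_{j\geqslant k}\in X_k$, let $\ell(x)$ be the least $j$ with $\varepsilon_j=1$, or $\infty$ if there is none. An element $g\in\F$ acts on $x$ by replacing $c_j$ with $gc_j$ for all $j\leqslant\ell(x)$, leaving everything else unchanged. This action is continuous. The stabiliser of $x$ is $N_{\ell(x)}$, where $N_\infty=\{e\}$.

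For $v,w\in W_k$ and $g\in\F$, let $[v,g,w]$ be the homeomorphism $wx\mapsto v(gx)$ between the cylinders of $w$ and $v$. Then $[v,g,w][w,g',u]=[v,gg',u]$, and each of these maps splits into maps of the next level:
\begin{equation}\label{eq:split}
[v,g,w]=\bigsqcup_{c\in Q_k}\Big([v(gc,0),g,w(c,0)]\sqcup[v(gc,1),e,w(c,1)]\Big).
\end{equation}
Their germs therefore form a second countable \'etale groupoid $H$ over $X$. The maps $[v,g,w]$, viewed as compact open bisections, form a basis of its topology.

\begin{Lemma}\label{lem:H}
The groupoid $H$ is principal, Hausdorff, minimal and non-amenable.
\end{Lemma}
\begin{proof}
If $[v,g,w]$ fixes $wx$, then $v=w$ and $g\in N_{\ell(x)}$. Either $g=e$, or $\ell(x)$ is finite and $\ell$ is constant near $x$. In both cases the map is the identity near $wx$. So $H$ is principal. It is Hausdorff because $(r,s)\colon H\to X\times X$ is a continuous injection. The maps $[v,e,w]$ show that every orbit is dense.

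Let $Z=\{x\in X:\ell(x)=\infty\}\cong\prod_jQ_j$. This set is closed, and $\F$ acts freely on it through the maps of level $1$. Thus $\F\ltimes Z$ is an open subgroupoid of the closed subgroupoid $H|_Z$. Amenability passes to open and to closed subgroupoids \cite[Section 5.1]{ADR}. But $\F\ltimes Z$ is not amenable, since the non-amenable group $\F$ preserves the Haar probability measure on $Z$.
\end{proof}

It remains to compare the norms.

\begin{Thm}\label{thm:example}
The minimal principal groupoid $H$ is not amenable, but it has $L^p$-weak containment for every $p\in(1,\infty)$.
\end{Thm}
\begin{proof}
By Lemma \ref{lem:H} and Theorem \ref{thm:exponent}, we need only prove $L^p$-weak containment for $p\neq2$. Define unital homomorphisms
\[
\phi_k\colon M_{W_k}(\C[\F])\to C_c(H),\qquad\phi_k(e_{vw}\otimes g)=1_{[v,g,w]}.
\]
By \eqref{eq:split} their images increase with $k$. A continuous function on a bisection $[v,g,w]$ is a uniform limit of elements of these images supported on the same bisection, and such functions span $C_c(H)$. So it suffices to treat $\phi_k(a)$ with $a\in M_n(M_{W_k}(\C[\F]))$.

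Let $\pi$ be a representation of $H$ on $E=L^p(\Omega)$. The operators $\pi(1_{[w,e,w]})$, for $w\in W_k$, are multiplications by the indicator functions of a partition of $\Omega$. Fix $w_0\in W_k$ and let $E_0$ be the range of $\pi(1_{[w_0,e,w_0]})$. It is an $L^p$-space, and $\pi_0(g)=\pi(1_{[w_0,g,w_0]})$ is a representation of $\F$ by isometries of $E_0$. The map
\[
\ell^p(W_k;E_0)\to E,\qquad(\xi_v)\mapsto\sum_v\pi(1_{[v,e,w_0]})\xi_v,
\]
is a surjective isometry that identifies $\pi\circ\phi_k$ with the amplification of $\pi_0$. Proposition \ref{prop:FD} therefore gives
\[
\norm{\pi(\phi_k(a))}=\norm{\pi_0(a)}\leqslant\sup_{j\geqslant k}\norm{\tau_{Q_j}(a)}.
\]

Given $j\geqslant k$, choose $x\in X_k$ with $\ell(x)=j$, so that $\F x\cong Q_j$. As $H$ is principal, $\lambda_p$ contains the natural representation on $\ell^p$ of the $H$-orbit of $w_0x$. This space contains $\ell^p(W_k\times\F x)$, which is invariant under the image of $\phi_k$, and there $\phi_k(a)$ acts as $\tau_{Q_j}(a)$. Hence $\norm{\tau_{Q_j}(a)}\leqslant\norm{\lambda_p(\phi_k(a))}$ for all $j\geqslant k$, which completes the proof.
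\end{proof}

The reduced $L^p$-operator algebra of a minimal principal Hausdorff \'etale groupoid is simple \cite{BKM2}. So $F^p(H)$ is simple for every $p\in(1,\infty)$, and simplicity of the full algebra does not imply amenability either. We do not know whether $C^*(G)=C^*_r(G)$ always implies $L^p$-weak containment for $p\neq2$. Nor do we know whether, for general $G$, bijectivity of $F^p(G)\to F^p_r(G)$ suffices in Theorem \ref{thm:exponent}.

\end{document}
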